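\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\LUA}{\mathrm{LUA}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pz}{$\Pi^0_1$\ }

\title{Depth and slow avoidance in effectively closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
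\noindent
We study the computational power of members of deep \pz classes. Slow-growing diagonally noncomputable functions are standard examples of such members, and it has been open whether they are the weakest ones. We show that:
(a) they are not, since a deep class of sequences of sets of nearly incompressible strings has a member which computes no such function;
(b) every closed set of positive measure has a perfect subset whose tree computes no member of any deep class.
\end{abstract}

\section{Introduction}

Many noncomputable objects can be produced by tossing a coin. Others, such as completions of Peano arithmetic, shift-complex sequences and compression functions, cannot. Bienvenu and Porter \cite{BP16} found a common reason: even a long enough finite piece of such an object is unlikely to be the output of a probabilistic algorithm, and the required length is computable.

Let $\MM$ be a universal left-c.e.\ continuous semimeasure. For a set $E$ of strings let $\MM(E)=\sum_{\sigma\in E}\MM(\sigma)$, and for $P\subseteq 2^\omega$ let $P\restr n$ be the set of $n$-bit prefixes of members of $P$.

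\begin{defi}[\cite{BP16}]
A nonempty \pz class $P$ is \emph{deep} if there is a computable $f$ such that $\MM(P\restr f(k))\le 2^{-k}$ for all $k$.
\end{defi}

We are interested in what an oracle gains from belonging to a deep class. A natural yardstick is the ability to diagonalize with small values. Simpson \cite{Sim17} formulated it in a way that does not depend on the numbering of programs. An \emph{order function} is a computable, nondecreasing and unbounded function $\Nat\to\Nat$.

\begin{defi}[\cite{Sim17,Jan21}]
A partial computable $\psi$ is \emph{linearly universal} if for each partial computable $\theta$ there are $a,b\in\Nat$ with $\psi(aj+b)\simeq\theta(j)$ for all $j$. Given an order function $p\ge 2$, let $\LUA(p)$ consist of the total functions $z$ such that, for some linearly universal $\psi$,
\[
\forall n\ \big(z(n)<p(n)\ \text{ and }\ z(n)\not\simeq\psi(n)\big).
\]
We call $p$ \emph{slow} if $\sum_n 1/p(n)=\infty$. A \emph{slow avoiding function} is a member of $\LUA(p)$ for some slow $p$.
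\end{defi}

Real-valued bounds, which are allowed in \cite{Jan21}, give the same slow avoiding functions, by rounding up. The divergence of $\sum 1/p(n)$ marks the point at which avoidance becomes deep \cite{BP16,Sim17,Jan21}:
\begin{itemize}
\item if the sum converges, every Martin-L\"of random real computes a member of $\LUA(p)$;
\item if it diverges, every member of $\LUA(p)$ computes a member of a deep class.
\end{itemize}
Slow avoidance is therefore a candidate for the least that one obtains beyond the power of randomness. This leads to two questions:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item does every member of a deep class compute a slow avoiding function?
\item does every perfect tree of random reals compute a slow avoiding function, or at least a member of some deep class?
\end{enumerate}

Question (a) was left open by Jananthan \cite{Jan21}, in the following form. Let $\mathbf{d}_{\rm slow}$ be the Muchnik degree of the slow avoiding functions and let $L$ be the union of all deep classes, so that $\deg_w(L)$ is the infimum of the deep Muchnik degrees. Is $\deg_w(L)=\mathbf{d}_{\rm slow}$?

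There was some evidence for equality. Members of deep classes are complex \cite{BP24}, so they compute diagonally noncomputable functions with some computable bound \cite{KMS11}. Greenberg, Miller and Nies \cite{GMN21} showed that $K$-compression functions, which form a deep class and need not have PA degree, compute such functions below \emph{every} order function. In the other direction, Jananthan \cite{Jan21} showed that for each fixed $p$ some deep degree is not above $\LUA(p)$. His witness is $\LUA(q)$ for another slow $q$, so it does not decide (a).

Question (b) concerns a task which is beyond probabilistic computation for a less obvious reason. Perfect subtrees of trees of positive measure were studied in \cite{CLWY19}. Sufficiently random reals compute no perfect tree of random reals \cite{HJS,BW}, and the extent to which such results follow from depth is examined in \cite[\S5]{BZdim}. Barmpalias and Wang \cite{BW} showed that a perfect tree of random reals need not compute a tree of random reals of positive measure. By contrast, an oracle which computes a positive pruned subtree of each positive computable tree does compute slow avoiding functions \cite{GMN21}.

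\subsection*{Outline of our results}

Our main result answers (a) in the negative. The witness is one of the classes of sets of complex strings introduced in \cite{BP16}. Recall that the \emph{deficiency} of a string $\sigma$ is $|\sigma|-K(\sigma)$, where $K$ is prefix-free complexity.

\begin{thm}\label{main}
Let $g$ be an order function with $g(n)\le n/3$. There are computable sequences $(\ell_k)$, $(m_k)$ with the following property. Let $P$ be the class of sequences $(F_k)_{k\ge1}$ in which each $F_k$ is a set of $m_k$ strings of length $\ell_k$ and deficiency at most $g(\ell_k)$. Then $P$ is a deep \pz class, and some member of $P$ computes no slow avoiding function.
\end{thm}

\begin{cor}
$\deg_w(L)<\mathbf{d}_{\rm slow}$.
\end{cor}

One class has to work against all slow bounds. A slow $p$ may be enormous compared with the parameters of the class, and its series may diverge much more slowly than these parameters grow. A single diagonalization then achieves too little, and we have to show that the effects of many of them add up.

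The answer to (b) is also negative, for both alternatives. Let $\mathsf{P}$ be the principle that every tree of positive measure has a perfect subtree.

\begin{thm}\label{second}
Every closed subset of $2^\omega$ of positive measure contains all paths of a perfect tree which computes no member of any deep class. Moreover, there is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{P}$ which contains no member of any deep class.
\end{thm}

In particular, some perfect tree of random reals computes a member of $\LUA(p)$ exactly when $\sum 1/p(n)<\infty$. Theorem \ref{second} extends the separation of \cite{BW} from positive trees to all deep classes at once.

\textbf{Our methodology.} Both proofs measure a family of finite sets by the least size of a set that meets all of its members. This \emph{hitting cost}, and its combination with compactness in the space of trees, come from Barmpalias and Zhang \cite{BZ22}. For Theorem \ref{main} we use it in place of cardinality in the bushy tree method \cite{KL09,KM17}. The new ingredient is a colouring lemma, which rests on Lov\'asz's theorem about Kneser graphs \cite{Lov78}. For Theorem \ref{second} we force with closed sets of positive measure, as in \cite{CLWY19,BW}, and turn a failure of the forcing into a probabilistic algorithm. That algorithm stops at a random round, in the manner of fireworks arguments \cite{RS14}.

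\section{Background and notation}

We refer to \cite{DH10} for algorithmic randomness. A number $p$ is identified with $\{0,\dots,p-1\}$, and
\begin{itemize}
\item $[U]^m$ is the family of $m$-element subsets of $U$;
\item $s\ast F$ is the sequence $s$ followed by the entry $F$;
\item $\mu_\sigma(Q)$ is the uniform measure of $Q\subseteq 2^\omega$ conditioned on extending the string $\sigma$.
\end{itemize}
Inside $\mu_\sigma$, a set of strings stands for the open set that it generates. A tree is \emph{perfect} if it is nonempty and each node has two incomparable extensions in it. The set of paths of $T$ is $[T]$.

The \emph{Kneser graph} $KG(n,r)$ has the $r$-subsets of an $n$-set as vertices, with an edge between any two that are disjoint. Lov\'asz \cite{Lov78} proved that for $n\ge 2r$ its chromatic number is $n-2r+2$.

\subsection{Background on linear universality}

We need to control a linearly universal function on an arithmetic progression that is known in advance.

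\begin{lem}\label{control}
Let $\psi$ be linearly universal and let $(\theta_{a,b})$ be uniformly partial computable. There are $a\ge1$ and $b$ such that $\psi(aj+b)\simeq\theta_{a,b}(j)$ for all $j$.
\end{lem}
\begin{proof}
Let $\theta(2^e(2j+1))\simeq\varphi_e(j)$ and fix $a_0,b_0$ with $\psi(a_0i+b_0)\simeq\theta(i)$ for all $i$. Since $\theta$ is not constant, $a_0\ge1$. Put $a(e)=2^{e+1}a_0$ and $b(e)=2^ea_0+b_0$, so that $\psi(a(e)j+b(e))\simeq\varphi_e(j)$. By the recursion theorem there is $e$ with $\varphi_e=\theta_{a(e),b(e)}$.
\end{proof}

\subsection{Background on depth}

The quantity $\MM(P\restr n)$ is nonincreasing in $n$. So in the definition of depth $f$ may be taken strictly increasing, and it is enough to have the inequality for all large $k$. We use the standard fact that a nonnegative computable function on strings with sum at most $1$ is $O(\MM)$.

\begin{defi}
An oracle $Z$ \emph{samples} $P\subseteq2^\omega$ if it computes a sequence $(\pi_n)$, where $\pi_n$ is a rational probability distribution on $\bits^n$, such that $\inf_n\pi_n(P\restr n)>0$.
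\end{defi}

An oracle which computes a member of $P$ samples $P$, by point masses.

\begin{lem}\label{nosample}
The empty oracle samples no deep class.
\end{lem}
\begin{proof}
Let $P$ be deep and fix a computable, strictly increasing $f$ with $\MM(P\restr f(k))\le4^{-k}$. If $(\pi_n)$ is computable, then $\sum_k2^{-k-1}\pi_{f(k)}$ is $O(\MM)$. Hence $\pi_{f(k)}(P\restr f(k))=O(2^{-k})$.
\end{proof}

\section{Deep classes versus slow avoidance}

In this section we prove Theorem \ref{main}. We start with the finite combinatorics, since it determines the parameters of the class.

\subsection{Hitting cost and colourings}

\begin{defi}
Let $\cA$ be a family of nonempty subsets of a finite set $U$. A set $H\subseteq U$ \emph{hits} $\cA$ if it meets every member of $\cA$. Let $\cost(\cA)$ be the least value of $|H|/|U|$ over such $H$.
\end{defi}

The cost is monotone and subadditive, and $\cost([U]^m)>1/2$ when $1\le m\le|U|/2$.

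Think of $F\in[U]^m$ as an oracle and of $\chi_n(F)$ as its answer to question $n$. The next lemma chooses diagonal values so that the oracles which are caught cannot be ruled out cheaply. It places no upper bound on the numbers $p_n$ of possible answers.

\begin{lem}\label{colour}
Given $k\ge1$ and a rational $w>0$, one can compute $d_0(k,w)$ such that the following holds whenever
\[
d\ge d_0(k,w),\qquad |U|\ge2^{3d},\qquad m=2^{d+2k},\qquad \varepsilon=k2^{-d}.
\]
Let $H_0\subseteq U$ with $|H_0|\le\varepsilon|U|$, and let $\cA=[U\setminus H_0]^m$. Let $\chi_n:\cA\to p_n$, for $n$ in a finite set $I$, be colourings with $\sum_{n\in I}1/p_n\ge w$. Then there is $v\in\prod_{n\in I}p_n$ such that
\[
\cost\big(\{F\in\cA:\ \chi_n(F)=v_n\text{ for some }n\in I\}\big)>\varepsilon .
\]
\end{lem}

\begin{proof}
The product $\varepsilon m=k4^k$ does not depend on $d$. Put $\delta=\exp(-24k4^k)$. Choose a power of two $r$, and then a rational $\gamma>0$, such that
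\begin{equation}\label{constants}
e^{-rw/4}<\delta/2\qquad\text{and}\qquad 4\cdot27^r\gamma<\delta/2 .
\end{equation}
Choose $d_0$ so that for all $d\ge d_0$:
\begin{equation}\label{large}
r\text{ divides }m,\qquad 3m\le m^2\le 2^{3d-1},\qquad 4\varepsilon\le1/2,\qquad 4\varepsilon/\gamma\le w/2 .
\end{equation}
These choices are effective.

Suppose that the conclusion fails. Then for each $v$ there is $H(v)\supseteq H_0$, of size at most $2\varepsilon|U|$, such that
\begin{equation}\label{safe}
F\in[U\setminus H(v)]^m\ \Longrightarrow\ \chi_n(F)\ne v_n\text{ for all }n\in I .
\end{equation}

\emph{Each colouring has many colours.} Fix $n\in I$. For each $u<p_n$ choose $v$ with $v_n=u$, and take the union of the corresponding sets $H(v)$. If $2\varepsilon p_n\le1/2$, this union misses some $F\in[U]^m$. Then $F\in\cA$, but by \eqref{safe} it has no colour under $\chi_n$. Hence $1/p_n<4\varepsilon$ for all $n\in I$.

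\emph{Removing heavy colours.} Let $\nu$ be the uniform probability measure on $[U]^m$. Start with $\cR=\cA$ and all indices unused. As long as there are an unused $n$ and a colour $u$ with
\[
\nu\{F\in\cR:\chi_n(F)=u\}\ge\gamma,
\]
set $v_n=u$, remove these $F$ from $\cR$, and declare $n$ used. This happens at most $1/\gamma$ times. Let $J$ be the set of indices that remain unused, and from now on let $\cR$ be the final family. By \eqref{large},
\[
W:=\sum_{n\in J}1/p_n\ \ge\ w-4\varepsilon/\gamma\ \ge\ w/2 .
\]
For $n\in J$, each colour class of $\chi_n$ within $\cR$ has $\nu$-measure less than $\gamma$.

\emph{A random experiment.} Complete $v$ by choosing $v_n<p_n$ uniformly and independently for $n\in J$. Independently of $v$, choose a uniformly random sequence $S=(S_1,\dots,S_{3r})$ of pairwise disjoint subsets of $U$ of size $m/r$. For an $r$-subset $\alpha$ of $\{1,\dots,3r\}$ let $F_\alpha=\bigcup_{i\in\alpha}S_i$. Let $E$ be the event that all $S_i$ miss $H(v)$. We estimate its probability in two ways.

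First fix $v$, and draw the $3m$ points of $S$ one at a time. At least $|U|/2$ points are always available, so each draw lands in $H(v)$ with conditional probability at most $4\varepsilon$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$,
\begin{equation}\label{lower}
\Pr(E)\ge(1-4\varepsilon)^{3m}\ge e^{-24\varepsilon m}=\delta .
\end{equation}

For the upper bound, say that $n\in J$ is \emph{improper} for $S$ if there are disjoint $\alpha,\beta$ such that $F_\alpha,F_\beta\in\cR$ and $\chi_n(F_\alpha)=\chi_n(F_\beta)$. For fixed disjoint $\alpha,\beta$, the pair $(F_\alpha,F_\beta)$ is distributed as two independent samples from $\nu$, conditioned on being disjoint. The conditioning event has probability at least $1-m^2/|U|\ge1/2$. Two independent samples lie in the same colour class within $\cR$ with probability at most $\gamma$. There are at most $3^{3r}$ pairs $(\alpha,\beta)$, so each $n\in J$ is improper with probability at most $2\cdot27^r\gamma$. By Markov's inequality, except with probability at most $4\cdot27^r\gamma$,
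\begin{equation}\label{proper}
\sum\{1/p_n:\ n\in J\text{ is not improper for }S\}\ \ge\ W/2\ \ge\ w/4 .
\end{equation}

Now fix $S$ satisfying \eqref{proper}. By \eqref{safe}, the event $E$ implies that every $F_\alpha$ belongs to $\cR$, and that $\chi_n(F_\alpha)\neq v_n$ for all $\alpha$ and all $n\in J$. So we may assume that every $F_\alpha$ belongs to $\cR$. If $n$ is not improper, $\alpha\mapsto\chi_n(F_\alpha)$ is then a proper colouring of $KG(3r,r)$. By Lov\'asz's theorem it uses at least $r+2$ colours, so $v_n$ misses all of them with probability at most $1-r/p_n\le e^{-r/p_n}$. By independence and \eqref{proper}, $\Pr(E\mid S)\le e^{-rw/4}$. With \eqref{constants} we get
\[
\Pr(E)\le4\cdot27^r\gamma+e^{-rw/4}<\delta,
\]
which contradicts \eqref{lower}.
\end{proof}

\subsection{The class}

Fix $g$ as in Theorem \ref{main}. Let $\ell_0=0$ and $t_0=1$. For $k\ge1$ put
\[
w_k=2^{-k-1}/t_{k-1},
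\]
and let $\ell_k>\ell_{k-1}$ be least such that $d_k:=g(\ell_k)$ satisfies
\begin{equation}\label{growth}
d_k\ge d_0(k,w_k),\qquad d_k>4k,\qquad 2^{d_k}\ge 2k\big(1+t_{k-1}^{4t_{k-1}}\big).
\end{equation}
Then put
\[
U_k=\bits^{\ell_k},\qquad m_k=2^{d_k+2k},\qquad t_k=t_{k-1}\binom{|U_k|}{m_k}.
\]
These sequences are computable and $(d_k)$ is nondecreasing. Also $|U_k|\ge2^{3d_k}\ge 2m_k$, and
\begin{equation}\label{tgrowth}
t_k\ge|U_k|\,t_{k-1}\ge2^{k+2}\,t_{k-1}.
\end{equation}

A \emph{node} of length $k$ is a sequence $(F_1,\dots,F_k)$ with $F_i\in[U_i]^{m_i}$. The set $\cS_k$ of these nodes has size $t_k$. We code a finite or infinite sequence of this kind by concatenating the characteristic strings of its entries. The class $P$ of Theorem \ref{main} thus becomes a \pz subclass of $2^\omega$. Its members are the infinite sequences in which each $F_k$ misses
\[
N_k=\{\sigma\in U_k:\ K(\sigma)<\ell_k-d_k\}.
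\]
Since $|N_k|<2^{-d_k}|U_k|$, the class is nonempty. Its depth is an instance of \cite[Theorem 7.7]{BP16}, and we include the short argument.

\begin{lem}\label{isdeep}
$P$ is deep.
\end{lem}
\begin{proof}
Uniformly in $k$ we enumerate a set $A_k\subseteq U_k$. At any stage, let $E_k$ be the set of codes of nodes in $\cS_k$ whose last entry misses the current $A_k$. Whenever the current approximation to $\MM(E_k)$ exceeds $2^{-k}$, we add to $A_k$ at most $|U_k|/m_k$ strings, so as to remove from $E_k$ at least half of its current weight. Such strings exist, because $|U_k|/m_k$ independent uniform strings miss a given $m_k$-set with probability at most $1/e$.

The removed sets are disjoint and consist of strings of one length. So we act at most $2^{k+1}$ times, and in the end
\[
\MM(E_k)\le2^{-k}\qquad\text{and}\qquad|A_k|\le2^{\ell_k-d_k-k+1}.
\]
A string $\sigma\in A_k$ is determined by $k$ and its place in the enumeration, so $K(\sigma)\le\ell_k-d_k-k+2\log k+O(1)$. For large $k$ we thus have $A_k\subseteq N_k$, and $E_k$ contains the code of the first $k$ entries of every member of $P$.
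\end{proof}

\subsection{Closed sets of nodes}

\begin{defi}
Let $\lambda\ge1$ be an integer. A set $B$ of nodes is \emph{$\lambda$-closed} if for all $k\geq 1$ and $s\in\cS_{k-1}\setminus B$,
\[
\cost(\{F:\ s\ast F\in B\})\le\lambda2^{-d_k}.
\]
Given a set $C$ of nodes, let $\cl_\lambda(C)$ be obtained from $C$ by repeatedly adding the nodes $s$ at which this inequality fails.
\end{defi}

Each node has finitely many successors. So $\cl_\lambda(C)$ is reached in $\omega$ steps and is $\lambda$-closed. If $C$ is c.e.\ then so is $\cl_\lambda(C)$, uniformly.

\begin{lem}\label{closed}
Let $B$ be $\lambda$-closed.
\begin{enumerate}[\hspace{0.3cm}(i)]
\item $B$ is $\lambda'$-closed for each $\lambda'\ge\lambda$.
\item If $B'$ is $\lambda'$-closed, then $B\cup B'$ is $(\lambda+\lambda')$-closed.
\item Each $s\in\cl_\lambda(C)\setminus B$ has an extension, possibly $s$ itself, in $C\setminus B$.
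\end{enumerate}
\end{lem}
\begin{proof}
Clause (i) is immediate and (ii) follows from subadditivity. For (iii) we use induction on the step at which $s$ enters $\cl_\lambda(C)$. If $s\in C$ we are done. Otherwise let $s\in\cS_{k-1}$. The family of $F$ such that $s\ast F$ entered earlier has cost greater than $\lambda2^{-d_k}$, so it is not contained in $\{F:s\ast F\in B\}$. Apply the induction hypothesis to some $s\ast F\notin B$ which entered earlier.
\end{proof}

A \emph{condition} is a triple $(s,B,\lambda)$ such that
\begin{itemize}
\item $B$ is $\lambda$-closed and $s$ is a node outside $B$;
\item $\lambda2^{-d_k}\le1/2$ for all $k>|s|$.
\end{itemize}
It is \emph{extended} by the conditions $(s',B',\lambda')$ with $s'\succeq s$ and $B'\supseteq B$. The set $B$ need not be effective in any sense. Since $\cost([U_k]^{m_k})>1/2$, the node $s$ has extensions $s'\notin B$ of every greater length, and each of them gives a condition $(s',B,\lambda)$.

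\subsection{Diagonalization}

Fix a slow $p$, a linearly universal $\psi$, and a Turing functional $\Phi$ whose output on each input $n$, when defined, is less than $p(n)$. We write $\Phi^s$ for $\Phi$ with the code of the node $s$ as a finite oracle.

\begin{lem}\label{dense}
Every condition has an extension $(s',B',\lambda')$ for which one of the following holds:
\begin{enumerate}[\hspace{0.3cm}(i)]
\item $\Phi^{s'}(n)\!\downarrow\,=\psi(n)\!\downarrow$ for some $n$;
\item there is a finite set of inputs such that $B'$ contains every node $s$ for which $\Phi^s$ converges on all of them.
\end{enumerate}
\end{lem}

\begin{proof}
We define a partial computable function $\theta$, uniformly in parameters $a,b$. Write $n_j=aj+b$. By Lemma \ref{control} we may assume that $a\ge1$ and $\psi(n_j)\simeq\theta(j)$ for all $j$.

\textbf{Construction.} For $k\ge1$, number the nodes of $\cS_{k-1}$ effectively by the integers $i<t_{k-1}$. To the $i$th node $s$ assign the set
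\[
I_s=\{j\in[2t_{k-1},2t_k):\ j\equiv i\!\!\pmod{t_{k-1}}\ \text{ and }\ p(n_j)\le t_k^2\}.
\]
These sets are pairwise disjoint. For $u\in\prod_{j\in I_s}p(n_j)$ let $C_u$ be the c.e.\ set of nodes $s'$ such that $\Phi^{s'}(n_j)=u_j$ for all $j\in I_s$. Call $s$ \emph{active} if
\[
\sum_{j\in I_s}1/p(n_j)\ge w_k .
\]
For each active $s\in\cS_{k-1}$, search for
\begin{itemize}
\item a set $H_0\subseteq U_k$ with $|H_0|\le k2^{-d_k}|U_k|$, and
\item a map $\chi:[U_k\setminus H_0]^{m_k}\to\prod_{j\in I_s}p(n_j)$ such that $s\ast F\in\cl_k(C_{\chi(F)})$ for every $F$ in its domain.
\end{itemize}
This is a $\Sigma^0_1$ search. If it succeeds, then by \eqref{growth} Lemma \ref{colour} applies to the coordinates $\chi_j$ of $\chi$. Find, by exhaustive search, a vector $v$ such that
\begin{equation}\label{caught}
\cost\big(\{F\in[U_k\setminus H_0]^{m_k}:\ \chi_j(F)=v_j\text{ for some }j\in I_s\}\big)>k2^{-d_k},
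\end{equation}
and set $\theta(j)=v_j$ for $j\in I_s$.

\textbf{Verification.} We first show that for infinitely many $k$, all nodes in $\cS_{k-1}$ are active.

The sequence $y_j=1/p(n_j)$ is nonincreasing. Its sum diverges, since $ay_j\ge\sum_{n_j\le n<n_{j+1}}1/p(n)$. Let $Y_k$ be its sum over $[3t_{k-1},2t_k)$. By \eqref{tgrowth}, the next interval $[2t_k,3t_k)$ is no longer than this one, so the sum over it is at most $Y_k$. Hence $\sum_kY_k=\infty$, and $Y_k\ge2^{-k}$ for infinitely many $k$.

Fix such a $k$ and a residue $i$. As $j$ ranges over the members of $[2t_{k-1},2t_k)$ with residue $i$, the intervals $[j,j+t_{k-1})$ cover $[3t_{k-1},2t_k)$. By monotonicity, the sum of these $y_j$ is at least $Y_k/t_{k-1}\ge2w_k$. The terms with $p(n_j)>t_k^2$ contribute at most $2/t_k$, which is at most $w_k$ by \eqref{tgrowth}. So the $i$th node is active.

Now let $(s_0,B,\lambda)$ be a condition. Choose $k$ as above with $k>|s_0|$ and $k\ge\lambda$, and extend $s_0$ to some $s\in\cS_{k-1}\setminus B$. Then $s$ is active and $B$ is $k$-closed. Let
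\[
D=\bigcup\Big\{\cl_k(C_u):\ u\in\prod_{j\in I_s}p(n_j)\Big\}.
\]
There are at most $t_k^{4t_k}$ vectors $u$. By Lemma \ref{closed}, $B\cup D$ is $\lambda'$-closed for $\lambda'=k(1+t_k^{4t_k})$.

\emph{Case 1: $s\ast F\notin B\cup D$ for some $F$.} By \eqref{growth} for $k+1$, we have $\lambda'2^{-d_i}\le1/2$ for all $i>k$. So $(s\ast F,B\cup D,\lambda')$ is a condition. It satisfies (ii) with the inputs $n_j$, $j\in I_s$.

\emph{Case 2: $s\ast F\in D$ whenever $s\ast F\notin B$.} The family $\{F:s\ast F\in B\}$ is hit by a set of size at most $k2^{-d_k}|U_k|$, and $s\ast F\in D$ for every $F$ that misses this set. Hence the search for $s$ succeeds, possibly with a different $H_0$. Let $\chi$ and $v$ be the objects that it finds.

The family in \eqref{caught} has greater cost than $\{F:s\ast F\in B\}$. So there are $F$ and $j\in I_s$ with $s\ast F\notin B$ and $\chi_j(F)=v_j$. Since $s\ast F\in\cl_k(C_{\chi(F)})$, Lemma \ref{closed}(iii) gives an extension $s'\in C_{\chi(F)}\setminus B$ of $s\ast F$. Then
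\[
\Phi^{s'}(n_j)=\chi_j(F)=v_j=\theta(j)=\psi(n_j),
\]
so the condition $(s',B,\lambda)$ satisfies (i).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The class $P$ is deep by Lemma \ref{isdeep}. Let $B_0$ be the set of nodes $(F_1,\dots,F_k)$ in which some $F_i$ meets $N_i$. If $s\in\cS_{k-1}\setminus B_0$, then $N_k$ hits $\{F:s\ast F\in B_0\}$. So $B_0$ is $1$-closed, and together with the empty node and $\lambda=1$ it forms a condition.

There are countably many triples $(p,\psi,\Phi)$ as in Lemma \ref{dense}. Starting from the condition above, build a sequence of conditions, each extending the last and with a longer node, in which Lemma \ref{dense} is applied to every triple. Let $X$ be the union of their nodes. If $B$ is the set in any of these conditions, then $X$ has arbitrarily long initial segments outside $B$. Taking $B=B_0$ shows that $X\in P$.

Suppose that $X$ computes a member of $\LUA(p)$ with $p$ slow, witnessed by $\psi$. It does so by a functional $\Phi$ as in Lemma \ref{dense}, because outputs that violate the bound may be suppressed. If the lemma gave (i) for this triple, then $\Phi^X$ agrees with $\psi$ somewhere. If it gave (ii), then $\Phi^X$ is partial, since otherwise all long enough initial segments of $X$ would lie in $B'$. Both cases are contradictory. \qed

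\section{Perfect trees without depth}

We obtain Theorem \ref{second} from the following statement, which can be iterated.

\begin{thm}\label{preserve}
Let $Z$ be an oracle and let $Q_0\subseteq2^\omega$ be closed and of positive measure. There is a perfect tree $T$ with $[T]\subseteq Q_0$ such that each \pz class sampled by $Z\oplus T$ is sampled by $Z$.
\end{thm}

Let $\Omega_n$ be the finite set of distributions on $\bits^n$ whose values are multiples of $4^{-n}$. A rational distribution can be rounded into $\Omega_n$ so that no set loses more than $2^{-n}$ of its mass. Finitely many terms of a sequence can be replaced by point masses. So an oracle which samples $P$ also does so with $\pi_n\in\Omega_n$ for all $n$.

\subsection{Frontiers}

A \emph{frontier} of height $h$ is a nonempty set $G\subseteq\bits^h$. A frontier $G'$ of height at least $h$ \emph{extends} $G$ if $G$ is the set of $h$-bit prefixes of members of $G'$.

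In this section a \emph{condition} is a pair $(G,Q)$, where $G$ is a frontier, $Q$ is closed, and $\mu_\sigma(Q)>0$ for all $\sigma\in G$. It is extended by the conditions $(G',Q')$ such that $G'$ extends $G$ and $Q'\subseteq Q$.

Fix $Z$ and a functional $\Phi$ whose outputs on input $n$ lie in $\Omega_n$. A frontier $G$ of height $h$ specifies a tree up to level $h$. We write $\Phi^G(n)$ for the computation relative to $Z$ and this tree, which diverges if it asks about a longer string.

For $h$ greater than the height of $G$, let $\cG_h(G,n)$ be the family of frontiers $G'$ of height $h$ which extend $G$ and are such that $\Phi^{G'}(n)$ converges within $h$ steps. For $\cG\subseteq\cG_h(G,n)$ put
\[
\cost_G(\cG)=\min\Big\{\max_{\sigma\in G}\mu_\sigma(H):\ H\subseteq\bits^h\text{ hits }\cG\Big\}.
\]
This cost is again subadditive, and it can be computed from $G$ and $\cG$.

\begin{lem}\label{compact}
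Let $(G,Q)$ be a condition with $\mu_\sigma(Q)>1/2$ for all $\sigma\in G$. Suppose that $\cost_G(\cG_h(G,n))\le1/2$ for all $h$. Then $(G,Q)$ has an extension with no further extension $(G',Q')$ such that $\Phi^{G'}(n)$ converges.
\end{lem}
\begin{proof}
For each $h$ let $H_h\subseteq\bits^h$ witness the hypothesis, and let $T_h$ be the tree of prefixes of strings in $\bits^h\setminus H_h$. By compactness, a subsequence of $(T_h)$ converges pointwise to a tree $T^*$. Let $\sigma\in G$ and $i\ge|\sigma|$. For each large $h$, at least half of the extensions of $\sigma$ of length $i$ lie in $T_h$, so the same is true of $T^*$. Hence $\mu_\sigma([T^*])\ge1/2$, and $(G,Q\cap[T^*])$ is a condition.

Suppose that $(G',Q')$ extends it and $\Phi^{G'}(n)$ converges. Then $G'\subseteq T^*$, so $G'\subseteq T_h$ for arbitrarily large $h$. For such an $h$, choose for each member of $G'$ an extension in $\bits^h\setminus H_h$. If $h$ is large enough, this gives a member of $\cG_h(G,n)$ which misses $H_h$, a contradiction.
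\end{proof}

\subsection{Sampling along random paths}

Fix a class $P$ which $Z$ does not sample, and a rational $c>0$. Call $\pi\in\Omega_n$ \emph{good} if $\pi(P\restr n)\ge c$, and \emph{bad} otherwise. A condition $(G,Q)$ \emph{defeats} $(\Phi,P,c)$ if, for some $n$, either $\Phi^G(n)$ converges to a bad value, or $\Phi^{G'}(n)$ diverges for every extension $(G',Q')$.

\begin{lem}\label{defeat}
Every condition has an extension which defeats $(\Phi,P,c)$.
\end{lem}
\begin{proof}
Suppose that no extension of $(G_0,Q)$ does. We show that $Z$ samples $P$. By the Lebesgue density theorem we may replace each member of $G_0$ by a single extension, so as to have
\[
\sum_{\sigma\in G_0}\big(1-\mu_\sigma(Q)\big)\le1/8 .
\]

\textbf{Construction.} We describe a probabilistic algorithm with oracle $Z$. It knows $G_0$ but has no access to $Q$. On input $n$, let $N=|\Omega_n|$ and choose independent uniform reals $x_\sigma\succ\sigma$ for $\sigma\in G_0$. In round $i=0,1,\dots$, search for a height $h$ above that of $G_i$ and a value $\pi_i\in\Omega_n$ such that
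\begin{equation}\label{popular}
\cost_{G_i}\big(\{G'\in\cG_h(G_i,n):\ \Phi^{G'}(n)=\pi_i\}\big)>\frac1{2N},
\end{equation}
and let $G_{i+1}$ be the set of $h$-bit prefixes of the reals $x_\sigma$. The search depends only on $G_i$, $n$ and $Z$. The algorithm picks $i<16N$ uniformly, independently of the reals, runs the rounds up to and including round $i$, and outputs $\pi_i$.

\textbf{Verification.} Call a string $\tau$ \emph{thin} if $\mu_\tau(Q)\le1/2$, and \emph{dead} if $\mu_\tau(Q)=0$. The minimal thin extensions of $\sigma$ are pairwise incomparable, and each has at least half of its measure outside $Q$. So $x_\sigma$ passes through one of them with probability at most $2(1-\mu_\sigma(Q))$. With probability at least $3/4$, therefore, no $G_i$ contains a thin string.

In that event every round is completed. Indeed, $(G_i,Q)$ extends $(G_0,Q)$, so Lemma \ref{compact} and our assumption give $\cost_{G_i}(\cG_h(G_i,n))>1/2$ for some $h$. Then \eqref{popular} holds for some value, by subadditivity.

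Let $E_i$ be the event that round $i$ is completed, $G_i$ has no dead member, and $\pi_i$ is bad. Given $E_i$, every frontier $G'$ in \eqref{popular} has a dead member, since otherwise $(G',Q)$ would be an extension of $(G_0,Q)$ which defeats $(\Phi,P,c)$. So the dead strings of length $h$ hit that family, and they have measure greater than $1/(2N)$ above some member of $G_i$. Conditionally on the run up to $G_i$, the remaining bits of the reals are uniform. Hence
\[
\Pr(G_i\text{ has no dead member and }G_{i+1}\text{ has one})\ \ge\ \Pr(E_i)/(2N).
\]
Extensions of dead strings are dead, so the events on the left are pairwise disjoint, and $\sum_i\Pr(E_i)\le2N$. For the randomly chosen $i<16N$, the event $E_i$ thus has probability at most $1/8$. It follows that the algorithm halts with a good output with probability at least $3/4-1/8=5/8$.

With oracle $Z$, enumerate halting runs on input $n$ until their total probability is at least $1/2$. Those with a bad output have total probability at most $3/8$, so good outputs carry at least a quarter of the weight found. The weighted average of the outputs found is a rational distribution which gives $P\restr n$ mass at least $c/4$. So $Z$ samples $P$, a contradiction.
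\end{proof}

\subsection{Proofs of Theorems \ref{preserve} and \ref{second}}

\begin{proof}[Proof of Theorem \ref{preserve}]
Start with the condition formed by the frontier of height $0$ and $Q_0$. A string above which $Q$ has positive measure has two incomparable extensions with the same property. So each condition has an extension in which every member of its frontier has split. Alternate such extensions with applications of Lemma \ref{defeat}, treating every $\Phi$, every rational $c>0$, and every \pz class $P$ that $Z$ does not sample.

Let $T$ be the set of prefixes of members of the resulting frontiers. It is a perfect tree, and $[T]\subseteq Q_0$ because $Q_0$ is closed. For each triple $(\Phi,P,c)$ that was treated, $\Phi^{Z\oplus T}$ is partial or takes a bad value. Hence $Z\oplus T$ does not sample $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The first claim follows from Theorem \ref{preserve} with $Z=\emptyset$ and Lemma \ref{nosample}.

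For the second, let $Z_0=\emptyset$ and $Z_{i+1}=Z_i\oplus T_i$. Here $T_i$ is given by Theorem \ref{preserve} for the oracle $Z_i$ and the set of paths of a $Z_i$-computable tree of positive measure. Each node of $T_i$ lies on a path, so $T_i$ is a subtree of that tree. By the usual bookkeeping, we treat every tree of positive measure which is computable in some $Z_i$. The Turing ideal generated by $(Z_i)$ is then an $\omega$-model of $\mathsf{RCA}_0+\mathsf{P}$. By induction no $Z_i$ samples a deep class, so the ideal contains no member of one.
\end{proof}

\section{Conclusion and discussion}

We compared three tasks that probabilistic algorithms cannot carry out: slow avoidance, producing a member of a deep class, and producing a perfect tree of random reals. The first is strictly harder than the second, and a solution to the third need not compute a solution to either of the others.

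The two proofs use different kinds of slack. In Theorem \ref{main} the permitted deficiency grows, however slowly, so the excluded strings at each level are negligible compared with everything chosen before. In Theorem \ref{second} the deficiency may be bounded, but the branching can be postponed for a noncomputable time. Neither argument covers the case in which both are restricted, and we leave it open: given a computable branching rate which some perfect tree of random reals attains, is there a tree of random reals with that rate which computes no slow avoiding function?

It would also be interesting to have a combinatorial description of $\deg_w(L)$, now that slow avoidance does not provide one.

\end{document}
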